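\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ec}{E_{\mathrm{crit}}}
\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Points of infinite order from the critical points of modular parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an optimal elliptic curve over $\Q$. Mazur and Swinnerton-Dyer proposed to construct points on $E$ from the critical points of its modular parametrization. In the rank two examples computed by Chen, the traces of these points to $\Q$ are all torsion. We show that before taking traces the construction does give points of infinite order, whatever the rank of $E$. First, we prove this for every curve of odd conductor greater than $81$. We then prove that in every family of quadratic twists, the rank of the group generated by the critical values tends to infinity, and asymptotically at least half of the critical points have images of infinite order. Finally, we give a formula of Gross--Zagier type for the total height of the critical values of a semistable curve.
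\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$, with newform $f=\sum a_nq^n$ and analytic rank $\ran(E)$. Let $\varphi:X_0(N)\to E$ be its modular parametrization, with $\varphi(\infty)=0$. If $\ran(E)=1$, the Gross--Zagier formula \cite{GZ} shows that Heegner points supply the rational point of infinite order predicted by Birch and Swinnerton-Dyer. If $\ran(E)\ge2$, their traces are torsion, and one looks for other distinguished points on $X_0(N)$.

Let $\omega_E$ be a N\'eron differential and put $\omega=\varphi^*\omega_E$. Write $g$ for the genus of $X_0(N)$ and $\psi(N)$ for the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$. A \emph{critical point} is a zero $z$ of $\omega$. Its \emph{index} is the ramification index $e_z=1+\ord_z\omega$, and $\varphi(z)$ is a \emph{critical value}. We have $\sum(e_z-1)=2g-2<\psi(N)/6$.

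\begin{Def}
Let $\Ec(\bar\Q)$ be the subgroup of $E(\bar\Q)$ generated by the critical values. The \emph{critical subgroup} $\Ec(\Q)$ of Mazur and Swinnerton-Dyer \cite{MSD} is generated by the traces $\tr\varphi(z)$ of the critical values to $\Q$.
\end{Def}

Delaunay \cite{Del} studied critical points numerically. Chen \cite{Chen} proved that $\Ec(\Q)$ is torsion for the eighteen curves of rank two with $N<1000$, and asked whether it can be infinite when $\ran(E)\ge2$. His argument uses a relation satisfied by the sum of all critical values, so it leaves open a prior question.

\begin{question}
Do the critical values themselves have infinite order? How large is the group they generate?
\end{question}

Unlike Heegner points, critical points have no known moduli interpretation, and their Galois orbits are not known in general.

\subsection{Main results}
None of the following theorems has a hypothesis on the rank.

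\begin{theorem}\label{thm:odd}
If $N$ is odd and $N>81$, then some critical value of $\varphi$ has infinite order.
\end{theorem}

For quadratic twists we obtain much more, and the conductor may be even. Let $\phi$ denote Euler's function.

\begin{theorem}\label{thm:twist}
Suppose that $E$ has reduction type $\mathrm I_0^*$ at a prime $p\ge5$. Then there is a set $Z$ of at least $\frac{p-3}{12p}\psi(N)$ critical points with the following properties.
\begin{enumerate}
\item Every $z\in Z$ has index $2$, and $\varphi(z)$ has infinite order.
\item For every $z\in Z$, the conjugates of $\varphi(z)$ generate a group of rank at least $\phi(p+1)$.
\item If $p\equiv3\pmod4$, then $\tr\varphi(z)$ is torsion for every $z\in Z$.
\end{enumerate}
\end{theorem}

Note that $|Z|>(\frac12-\frac3{2p})(2g-2)$. Applying the theorem at the largest prime factor of $d$ gives the next statement.

\begin{corollary}\label{cor:twist}
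Let $E$ run through the optimal curves isogenous to the twists of a fixed elliptic curve by squarefree integers $d$. As $|d|\to\infty$, the rank of $\Ec(\bar\Q)$ tends to infinity, and at least $(\frac12-o(1))(2g-2)$ critical points have images of infinite order. For prime $|d|$ the rank is $\gg\sqrt N/\log\log N$.
\end{corollary}

Every such family contains infinitely many curves with $\ran(E)\ge2$ \cite{GM}.

Our last theorem measures the critical values. Let $\hat h$ be the canonical height attached to the divisor $(0)$. For a non-cuspidal point $z$, let $n_z$ be the order of $f$ at $z$ divided by the order of its stabilizer in $\Gamma_0(N)/\pm1$. Thus $n_z=e_z-1$ unless $z$ is elliptic. Put
\[
H(E)=\sum_z n_z\,\hat h(\varphi(z)).
\]
Let $\mu_f$ be the probability measure on $X_0(N)(\mathbb C)$ proportional to $|f|^2dx\,dy$, and let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:height}
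If $N$ is squarefree, then
\begin{multline*}
\frac{H(E)}{\deg\varphi}=\frac32\log N+\frac{L'(\Sym^2E,2)}{L(\Sym^2E,2)}+\int\log(y|f|)\,d\mu_f\\
+1-2\gamma-\log\pi-\sum_{p\mid N}\delta_p\log p,
\end{multline*}
where the rational numbers $\delta_p\ge0$ are given by \eqref{eq:delta}.
\end{theorem}

Chen's question about $\Ec(\Q)$ is not settled here. Theorem \ref{thm:twist}(3) disposes of about half of the critical points for infinitely many curves. We do answer positively his companion question about the zeros of other cusp forms (Proposition \ref{prop:other}).

Theorems \ref{thm:odd} and \ref{thm:twist} are proved by local methods. Local arguments were used by Delaunay and Wuthrich \cite{DW} to show that self-points, a different family of modular points, have infinite order. Sections \ref{sec:disc} and \ref{sec:ss} contain our two local tools. The three theorems are proved in Sections \ref{sec:odd}, \ref{sec:twist} and \ref{sec:height}, and Section \ref{sec:other} returns to rational points.

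\section{Critical points in a residue disc}\label{sec:disc}

When working at a prime $\ell$, we write $k=\bar\F_\ell$, $W=W(k)$ and $K=W[1/\ell]$. We normalize the valuation by $v(\ell)=1$ and fix an embedding $\bar\Q\subset\bar K$.

Suppose that $\ell\nmid N$. Then $\varphi$ extends to the smooth models over $W$. The reduction of $\omega$ is nonzero, because $\ell$ does not divide the Manin constant \cite{AU}. A \emph{residue disc} is the set of points of $X_0(N)(\bar K)$ with a given reduction. A \emph{parameter} $s$ on it identifies the completed local ring with $W[[s]]$.

Let $t$ be a parameter for the formal group $\hat E$, and let $h\in\{1,2\}$ be its height. If $Q\in\hat E$ has order $\ell^r>1$, then $t(Q)$ is a root of an Eisenstein polynomial over $W$, and
\begin{equation}\label{eq:tors}
v(t(Q))=1/(\ell^{hr}-\ell^{h(r-1)}).
\end{equation}
So $\hat E(W)$ has nonzero torsion only if $\ell=2$ and $h=1$. In that case there is one nonzero torsion point, which we call $b$, and $v(t(b))=1$.

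\begin{prop}\label{prop:disc}
Let $\ell\nmid N$ and let $D$ be a residue disc containing a critical point. Suppose that every critical point in $D$ has torsion image. Then $D$ contains exactly one critical point. It is $K$-rational, and its index $e$ is prime to $\ell$. If $P$ is its image, then on $D$
\begin{equation}\label{eq:form}
t(\varphi-P)=(s-s_0)^e\,u,\qquad s_0\in\ell W,\quad u\in W[[s]]^\times .
\end{equation}
\end{prop}

The first step of the proof uses a homomorphism of Fontaine \cite{Fon}; compare Coleman's work on ramified torsion points \cite{Col}. The last step is a form of the principle that wild ramification forces branch points to collide \cite{Ful}.

\begin{proof}
\emph{Step 1: two critical values from $D$ differ by $0$ or $b$.}
For a finite extension $L/K$ with uniformizer $\pi$ and different $\mathfrak d_L$, put
\[
\Omega_L=\Omega_{\cO_L/W}=(\cO_L/\mathfrak d_L)\,d\pi .
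\]
The map $\partial:E(\cO_L)\to\Omega_L$, $P\mapsto P^*\omega_E$, is a homomorphism, since $\omega_E$ is invariant. If $L'\subset L$, then $\cO_L\otimes\Omega_{L'}\to\Omega_L$ is injective. This follows by comparing lengths, because the cokernel is $\Omega_{\cO_L/\cO_{L'}}$ and differents are transitive. So the vanishing of $\partial P$ does not depend on $L$.

Write $\omega=\omega(s)\,ds$. For a critical point $z\in D$ we have
\[
\partial\varphi(z)=\omega(s(z))\,ds(z)=0 .
\]
Hence the difference $Q$ of two critical values from $D$ is a torsion point of $\hat E$ with $\partial Q=0$. If $Q\ne0$, then $t(Q)$ is a uniformizer of $K(Q)$, so $\partial Q$ generates $\Omega_{K(Q)}$. Therefore $K(Q)=K$ and $Q=b$.

\emph{Step 2: there is only one critical value from $D$.}
Otherwise $\ell=2$ and there are exactly two, $P$ and $P+b$. This pair is stable under $\mathrm{Gal}(\bar K/K)$.

Suppose that both are $K$-rational. The series $t(\varphi-P)$ and $t(\varphi-P)-t(b)$ lie in $W[[s]]$ and are nonzero modulo $2$. One of them has a constant term of valuation exactly $1$. Its Weierstrass polynomial is Eisenstein, so its zeros are simple. But each of the two series has a multiple zero, a contradiction.

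Suppose instead that $P$ and $P+b$ are interchanged by the automorphism $\sigma$ of a quadratic extension $L/K$. Here $\mathfrak d_L=(\pi-\sigma\pi)\subset2\cO_L$. Choose $P_0\in E(W)$ with the same reduction as $P$, and write $t(P-P_0)=\alpha+\beta\pi$ with $\alpha,\beta\in W$. From $\partial P=\partial P_0=0$ we get $\beta\in\mathfrak d_L$. Thus
\[
1=v(t(P-\sigma P))=v(\beta(\pi-\sigma\pi))\ge2,
\]
again a contradiction.

\emph{Step 3.}
The unique critical value $P$ lies in $E(W)$. Put $F=t(\varphi-P)\in W[[s]]$. The derivative $F'$ is nonzero modulo $\ell$, and each of its zeros is a zero of $F$. By Weierstrass preparation, $G=F/F'$ lies in $W[[s]]$. At a critical point of index $e$ we have $G=0$ and $G'=1/e$. So $\ell\nmid e$, and $G'(0)$ is a unit. Thus $G$ has a single zero $s_0$, which lies in $\ell W$. Since $F$ and $G$ vanish at the same points, \eqref{eq:form} follows.
\end{proof}

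\begin{corollary}\label{cor:index}
If the index of some critical point has a prime factor not dividing $N$, then some critical value has infinite order. In particular, this holds whenever $N$ is prime and $g\ge2$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, note that $2\le e_z\le2g-1<N$.
\end{proof}

\begin{example}
The rank two curve 389a has $62$ critical points. Two are Heegner points of discriminant $-19$, and the other $60$ form one Galois orbit \cite{Chen,Del}. The first two have torsion images by \cite{GZ}. So the other $60$ all have images of infinite order, although the trace is torsion.
\end{example}

\section{The centre of a supersingular disc}\label{sec:ss}

In this section we work at an arbitrary prime $p$. The geometry is classical (see \cite{KM} and \cite{Edi}), and we put it in the form needed below.

Let $A_0/k$ be a supersingular elliptic curve, and let $\xi$ be a formal coordinate on its universal deformation. The coefficient $T$ of $\xi^p$ in $[p](\xi)$ lifts the Hasse invariant, so the deformation ring is $W[[T]]$. Let $u_0\in W^\times$ be the value at $T=0$ of the coefficient of $\xi^{p^2}$. Choose $\rho$ with $\rho^{p^2-1}=p/u_0$, and put $\tau=T\rho^{p-1}/p$. Then $\tau$ is a coordinate on the closed disc
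\[
B=\{v(T)\ge p/(p+1)\}.
\]
Let $\mathcal U$ be the space of triples $(A,P_1,P_2)$, where $A\in B$ and $(P_1,P_2)$ is a basis of $A[p]$. For a subgroup $C$ of order $p$, the curve $A/C$ is a deformation of $A_0^{(p)}$. Let $T'$ be a parameter on the deformation space of $A_0^{(p)}$.

\begin{lemma}\label{lem:ss}
For $P\in A[p]$, the number $\xi(P)/\rho$ is integral, and its reduction $\Xi(P)$ defines an isomorphism from $A[p]$ to the group of roots of $\Xi^{p^2}+\tau\Xi^p+\Xi$. Moreover:
\begin{enumerate}
\item The space $\mathcal U$ has a formal model that is finite \'etale over the $\tau$-line. In the coordinates $\Xi_i=\Xi(P_i)$, its special fibre is
\[
U:\quad(\Xi_1\Xi_2^p-\Xi_1^p\Xi_2)^{p-1}=1 .
\]
\item There is a constant $\kappa\in k^\times$ such that, for $P\ne0$, the number $T'(A/\langle P\rangle)/\rho^{p-1}$ is integral and reduces to $\kappa\,\Xi(P)^{p-1}$.
\end{enumerate}
\end{lemma}

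\begin{proof}
The coefficient of $\xi^i$ in $[p](\xi)$ lies in $(p)$ for $i<p$ and in $(p,T)$ for $i<p^2$. Hence $[p](\rho\Xi)/(p\rho)$ reduces to $\Xi^{p^2}+\tau\Xi^p+\Xi$, which is separable for every $\tau$. The rescaled group law reduces to addition. This gives the first statement and the \'etale model. The monic polynomial with root set $\F_p\Xi_1\oplus\F_p\Xi_2$ is additive, with linear coefficient $(\Xi_1\Xi_2^p-\Xi_1^p\Xi_2)^{p-1}$. This proves (1).

Let $(R,\mathfrak m)$ be the deformation ring of pairs $(A,C)$. It is regular of dimension two, and modulo $p$ it has two smooth transversal branches \cite{DR}. Let $a,a'\in R$ be the tangent maps of $A\to A/C$ and of its dual, so that $aa'=p$. On one branch the isogeny is Frobenius: there $a=0$, the function $a'$ is a parameter, and $T'$ vanishes to order $p$. On the other branch $a'=0$, and both $a$ and $T'$ are parameters. Therefore $\mathfrak m=(a,a')$, and $T'$ is a unit multiple of $a$ modulo $\mathfrak m^2$.

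By Weierstrass preparation applied to the isogeny, $a$ is a unit of $R$ times $\prod_{0\ne P\in C}\xi(P)$. Over $B$ this gives $v(a)=1/(p+1)<v(a')$, and (2) follows.
\end{proof}

\section{Curves of odd conductor}\label{sec:odd}

In this section $N$ is odd, we work at the prime $2$, and we \emph{assume that all critical values are torsion}. Call a residue disc \emph{critical} if it contains a critical point. On such a disc, \eqref{eq:form} holds with $e\ge3$ odd. Since $\varphi$ is defined over $\Q$, Frobenius permutes the critical discs and preserves $e$.

We shall test \eqref{eq:form} against the Hecke relation
\begin{equation}\label{eq:hecke}
\sum_{|C|=2}\varphi(A/C)=a_2\,\varphi(A),
\end{equation}
in which the level structure is suppressed. The relation holds exactly, because $T_2(\infty)=3(\infty)$.

\begin{lemma}\label{lem:ord}
If a critical disc contains a cusp, then its critical point is that cusp. No ordinary disc is critical.
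\end{lemma}

\begin{proof}
A cusp $c$ is $K$-rational, and $\varphi(c)$ is torsion by the Manin--Drinfeld theorem. By \eqref{eq:form} we have $v(t(\varphi(c)-P))\ge3$. Then \eqref{eq:tors} forces $\varphi(c)=P$, so $s(c)=s_0$.

Let $D_0$ be an ordinary critical disc, and let $D_1,D_2$ be its successive images under Frobenius. Ordinary curves in characteristic $2$ have automorphism group $\pm1$, so these discs carry Serre--Tate coordinates $x$ \cite{Katz}. We choose them so that the quotient by the canonical subgroup is $x\mapsto x^2$. The three curves $2$-isogenous to $x^2\in D_1$ are then $x,-x\in D_0$ and $x^4\in D_2$.

Write $\omega=g_i(x)\,dx/x$ on $D_i$. By \eqref{eq:form}, $g_i$ is a unit times $(x-x_i)^{e-1}$, with $x_i\in1+2W$. Differentiating \eqref{eq:hecke} gives
\[
g_0(x)+g_0(-x)=2a_2\,g_1(x^2)-4g_2(x^4).
\]
At $x=x_0$ the left side has valuation exactly $e-1$, while the right side has valuation at least $e$. This is impossible.
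\end{proof}

There is one supersingular curve $A_0$ over $k$, and $\mathrm{Aut}(A_0)/\pm1$ is the alternating group of order $12$. For a cyclic subgroup $C_N$ of order $N$, put $n=|\mathrm{Aut}(A_0,C_N)/\pm1|$. The quaternion group fixes no line in $A_0[r]$ for an odd prime $r$, so $n\le3$. A parameter $s$ on the residue disc of $(A_0,C_N)$ pulls back to a power series on the deformation space whose reduction has order $n$.

We fix the data of Section \ref{sec:ss} for $p=2$, independently of $C_N$. Thus $v(\rho)=1/3$.

\begin{lemma}\label{lem:three}
A supersingular critical disc has $n=1$ and $e=3$. There is a constant $c_0\in k^\times$, the same for all such discs, with
\[
\omega\equiv(c_0T'^2+\cdots)\,dT'\pmod 2 .
\]
\end{lemma}

\begin{proof}
Write the disc as that of $(A_0^{(2)},C_N^{(2)})$, and let $P$ be its critical value. The disc of $(A_0,C_N)$ is also critical, with the same $e$ and $n$. Let $P'$ be its critical value. For $A\in B$, relation \eqref{eq:hecke} reads
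\begin{equation}\label{eq:local}
\sum_{|C|=2}\bigl(\varphi(A/C)-P\bigr)=a_2\bigl(\varphi(A)-P'\bigr)+Q,\qquad Q=a_2P'-3P .
\end{equation}
The point $Q$ is torsion, and it lies in $\hat E$ because all the other terms do.

Let $\Xi_1,\Xi_2,\Xi_3$ be the roots of $\Xi^3+\tau\Xi+1$. Apply $t$ to the left side of \eqref{eq:local} and divide by $\rho^{ne}$. By \eqref{eq:form} and Lemma \ref{lem:ss}(2), the result is integral, and it reduces to a nonzero constant times
\[
S=\sum_i\Xi_i^{ne}\quad(n\le2),\qquad\qquad S=\sum_i(\Xi_i^3+\alpha)^e\quad(n=3).
\]
Here $\alpha\in k$ comes from the constant term of $s-s_0$, which has valuation at least $1$.

On $B$ we have $v(T)\ge2/3$. So $t(\varphi(A)-P')/\rho^{ne}$ is integral with constant reduction, and this constant is zero if $n\le2$. It follows from \eqref{eq:local} that $S$ is a constant function of $\tau$.

Now use the absolute value at $\tau=\infty$. The roots can be labelled so that $|\Xi_1|=|\tau|^{-1}$ and $|\Xi_2|=|\Xi_3|=|\tau|^{1/2}$. We have $\Xi_3=\Xi_1+\Xi_2$ and $\Xi_i^3=\tau\Xi_i+1$. Since $e$ is odd, the binomial theorem gives
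\[
|S|=|\tau|^{(e-3)/2},\qquad|\tau|^{e-3},\qquad|\tau|^{3(e-1)/2}
\]
for $n=1,2,3$ respectively. Hence $e=3$ and $n\le2$, and then $S=1$.

Equation \eqref{eq:local} now shows that $v(t(Q))=n$. By \eqref{eq:tors}, $n=1$ and $Q=b$. Finally, if $t(\varphi-P)\equiv c_0T'^3+\cdots\pmod2$, then $c_0\kappa^3$ is the reduction of $t(b)/\rho^3$. This determines $c_0$ independently of $C_N$.
\end{proof}

We need one fact about cusps. Corbett and Saha \cite[Theorem 1.1]{CS} show that for odd $N$ every cusp $c$ has $e_c=1$, except that $e_c$ may be $3$ when $81\,\|\,N$ and $9$ exactly divides the denominator of $c$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We show that our assumption forces $N\le81$. By Lemmas \ref{lem:ord} and \ref{lem:three} and the fact just quoted, every critical point has index $3$. If $3\nmid N$, Corollary \ref{cor:index} shows that there are none. Then $g=1$ and $N\le49$. So assume that $3\mid N$.

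Consider the function $F=\omega/(dj/j)$ on $X_0(N)_k$. The function $j$ has odd order at each cusp and even order $12/n$ at each supersingular point, and it is a unit elsewhere. So the poles of $dj/j$ are the cusps, and they are simple. On the universal deformation $y^2+axy+y=x^3$ of $A_0$ over $k[[a]]$, we have $j=a^{12}/(1+a^3)$. Hence $dj/j$ has a double zero at each supersingular point with $n=1$.

The divisor of $\omega$ on $X_0(N)_k$ is the reduction of its divisor in characteristic zero. The two lemmas therefore show that $F$ vanishes only at the cusps, and that its degree is
\[
d=\sum_{c\text{ cusp}}e_c .
\]
The $q$-expansion of $F$ is $\sum a_nq^n$ modulo $2$. Since $a_{2n}\equiv a_2a_n$, we obtain
\begin{equation}\label{eq:ode}
dF=(F+a_2F^2)\,dj/j .
\end{equation}

Let $\nu_n$ be the number of supersingular points with a given value of $n$, and consider those with $n=1$. If the disc is not critical, then $F$ has a double pole. If it is critical, then by Lemma \ref{lem:three} the function $F$ takes a finite value that is independent of the point. By \eqref{eq:ode}, it takes this value with multiplicity at least $2$. Each kind of point thus occurs at most $d/2$ times, so
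\[
\nu_1\le d .
\]

An automorphism of order $4$ fixes no line in $A_0[3]$, so $\nu_2=0$. Counting cyclic subgroups of order $N$ gives $\psi(N)=12\nu_1+4\nu_3$. The number $\nu_3$ is the number of such subgroups fixed by a given automorphism of order $3$. It is zero if $9\mid N$. Otherwise it is at most $2^{r-1}$, where $r$ is the number of primes dividing $N$. Also $d\ge2^r$, with equality only for squarefree $N$. We conclude that $\psi(N)/d\le14$, with equality only for squarefree $N$, and that $\psi(N)/d\le12$ if $9\mid N$.

On the other hand, counting cusps and using \cite{CS} gives $\psi(N)/d\ge\prod_{p^a\|N}\lambda(p^a)$, where
\[
\lambda(p)=\tfrac{p+1}2,\qquad\lambda(p^2)=p,\qquad\lambda(27)=6,\qquad\lambda(81)=\tfrac92,\qquad\lambda(243)=18 .
\]
No other prime power exactly divides an odd conductor. The only possibilities left are
\[
N=3,\ 9,\ 15,\ 21,\ 27,\ 33,\ 39,\ 45,\ 63,\ 75,\ 81 .\qedhere
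\]
\end{proof}

\section{Quadratic twists}\label{sec:twist}

Suppose that $E$ has type $\mathrm I_0^*$ at $p\ge5$, and let $\chi$ be the Legendre symbol modulo $p$. Then $N=Mp^2$ with $p\nmid M$, and $f=f_0\otimes\chi$, where $f_0$ is the newform of an optimal parametrization $\varphi_0:X_0(M)\to E_0$. Put
\[
\Phi(z)=\sum_{a\in\F_p^\times}\chi(a)\,\varphi_0(z+a/p).
\]

View a non-cuspidal point of $X_0(N)$ as a curve $A$ with a cyclic subgroup $C_M$ of order $M$ and an ordered pair of distinct subgroups $\langle P_1\rangle,\langle P_2\rangle$ of order $p$. Explicitly, take $A=\mathbb C/(\Z+\Z pz)$, $C_M=\langle1/M\rangle$, $P_1=z$ and $P_2=1/p$. For any choice of the generators,
\begin{equation}\label{eq:Phi}
\Phi=\pm\sum_a\chi(a)\,\varphi_0\bigl(A/\langle P_1+aP_2\rangle\bigr),
\end{equation}
where the sign is $\chi$ of the logarithm of the Weil pairing of $P_1$ and $P_2$ to a fixed base. So $\Phi$ is a morphism $X_0(N)\to E_0$ over $\bar\Q$ whose Galois conjugates are $\pm\Phi$. The involution $w$ that interchanges the two subgroups satisfies $\Phi\circ w=\chi(-1)\Phi$.

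The differential $\Phi^*\omega_{E_0}$ is a nonzero multiple of $\omega$. As $E$ is optimal, $\Phi=\iota\circ\varphi$ for an isogeny $\iota$ over $\bar\Q$. In particular, $\Phi$ and $\varphi$ have the same critical points, with the same indices.

We work at $p$, and $t$ now denotes a parameter for $\hat E_0$. Call a supersingular point $(A_0,C_M)$ of $X_0(M)_k$ \emph{good} if the modular form $f_0$ modulo $p$ does not vanish there. A good point has automorphism group $\pm1$, since any other automorphism acts nontrivially in weight $2$.

Weight each point by $2/|\mathrm{Aut}|$. The supersingular points have total mass $(p-1)\psi(M)/12$, and the zeros of the nonzero form $f_0$ modulo $p$ have mass at most $\psi(M)/6$. So there are at least $(p-3)\psi(M)/12$ good points.

\begin{prop}\label{prop:twist}
Let $(A_0,C_M)$ be good. Exactly $p+1$ critical points of $\Phi$ lie over the corresponding disc $B$. They have index $2$ and form one orbit under $\mathrm{Gal}(\bar K/K)$. Each satisfies $\Phi(z)\in\hat E_0$ and $v(t(\Phi(z)))=1/(p+1)$.
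\end{prop}

\begin{proof}
The part of $X_0(N)$ over $B$ is the quotient of $\mathcal U$ by the free action of $(\F_p^\times)^2$. All the curves $A/\langle P_1+aP_2\rangle$ lie in the residue disc of the Frobenius conjugate of $(A_0,C_M)$, which is again good. By \cite{AU}, on that disc we have
\[
t(\varphi_0-P_0)=c_1T'+c_2T'^2+\cdots,\qquad P_0\in E_0(W),\quad c_i\in W,\quad c_1\in W^\times .
\]
The point $P_0$ cancels in \eqref{eq:Phi}, so $\Phi$ takes values in $\hat E_0$. By Lemma \ref{lem:ss}, the function $t(\Phi)/\rho^{p-1}$ is integral on $\mathcal U$. On each component of $U$, it reduces to a nonzero constant times
\[
\sum_a\chi(a)(\Xi_1+a\Xi_2)^{p-1}=\pm(\Xi_1\Xi_2)^{(p-1)/2}.
\]
This identity follows from $\binom{p-1}i\equiv(-1)^i$ and $\chi(a)\equiv a^{(p-1)/2}$. The function $x=\Xi_1\Xi_2$ is a unit on $U$, so $v(t(\Phi))=1/(p+1)$ everywhere on $\mathcal U$.

The vector field $\mathcal D=\Xi_1^p\,\partial/\partial\Xi_1+\Xi_2^p\,\partial/\partial\Xi_2$ is tangent to $U$ and has no zeros there. We have
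\[
\mathcal Dx=\Xi_1^p\Xi_2+\Xi_1\Xi_2^p,\qquad\mathcal D^2x=2x^p .
\]
Hence the zeros of $d(x^{(p-1)/2})$ are simple, and they are the points where $(\Xi_1/\Xi_2)^{p-1}=-1$. There are $p-1$ such ratios, and each gives $p^2-1$ points of $U$. By Hensel's lemma, $d\,t(\Phi)$ has exactly $(p-1)(p^2-1)$ zeros on $\mathcal U$, all simple. They give $p+1$ critical points on $X_0(N)$.

This set of points is stable under $\mathrm{Gal}(\bar K/K)$. For each of them, $K(z)$ contains $T'(A/\langle P_1\rangle)$, which has valuation $1/(p+1)$. So $[K(z):K]\ge p+1$, and the set is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $Z$ consist of the points given by Proposition \ref{prop:twist} for all good $(A_0,C_M)$. Since $\psi(N)=p(p+1)\psi(M)$, it has the required size. By \eqref{eq:tors}, no torsion point of $\hat E_0$ has valuation $1/(p+1)$. This proves (1).

For (2), let $P=\Phi(z)$, and let $\Lambda$ be the group generated by its conjugates over $K$. Each conjugate has the form $\pm\iota(\varphi(\sigma z))$, so it suffices to bound the rank of $\Lambda$. Reducing $t(Q)/t(P)$ defines a nonzero homomorphism $\theta:\Lambda\to k$, and by \eqref{eq:tors} it kills torsion.

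Choose $\sigma\in\mathrm{Gal}(\bar K/K)$ that multiplies $p^{1/(p+1)}$ by a primitive $(p+1)$-st root of unity $\zeta$. Then $\theta(\sigma Q)=\bar\zeta\,\theta(Q)$. The characteristic polynomial of $\sigma$ on $\Lambda$ modulo torsion is a product of cyclotomic polynomials, and it has the root $\bar\zeta$ in $k$. So it is divisible by the $r$-th cyclotomic polynomial for some multiple $r$ of $p+1$. Hence $\rank\Lambda\ge\phi(p+1)$.

For (3), note that $w$ preserves the set of critical points over $B$. So $wz$ is a Galois conjugate of $z$. If $p\equiv3\pmod4$, then $\Phi(wz)=-\Phi(z)$. Thus $\varphi(z)$ is conjugate to its own negative modulo torsion, and its trace is torsion.
\end{proof}

\section{The height of the critical values}\label{sec:height}

Let $N$ be squarefree and put $m=\deg\varphi$. For $p\mid N$, the fibre of $X_0(N)$ at $p$ has two components, which cross at the supersingular points \cite{DR}. The points reducing to a crossing $x$ form an annulus $\mathcal A_x=\{0<v(s)<l_x\}$.

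Over $K$, the curve $E$ is a Tate curve. Let $c_p$ be the valuation of its period. On $\mathcal A_x$ the map $\varphi$ lifts to a unit, of the form $\mathrm{const}\cdot s^{m_x}(1+\epsilon)$ with $m_x\in\Z$ and $|\epsilon|<1$. Define
\begin{equation}\label{eq:delta}
\delta_p=\frac1{2c_pm}\sum_xm_x^2\sum_{z\in\mathcal A_x}n_z\,v(s(z))\bigl(l_x-v(s(z))\bigr).
\end{equation}

For each place $v$ of $\Q$, let $\mu_v$ be the canonical probability measure on the analytic curve $E_v$. It is Haar measure at infinity, the mass at the Gauss point at a good prime, and Haar measure on the Tate circle at a bad prime. We use the elliptic Mahler formula (compare \cite{EF}): if $V\in\Q(E)^\times$ has divisor $\sum k_P(P)$, then
\begin{equation}\label{eq:mahler}
\sum_Pk_P\,\hat h(P)=\sum_v\int\log|V|_v\,d\mu_v .
\end{equation}
To see this, write $\log|V(Q)|_v=C_v-\sum k_P\lambda_v(Q-P)$, where $\lambda_v$ is the local N\'eron function. Translation invariance of $\mu_v$ shows that $C_v$ is the integral in \eqref{eq:mahler}. Now sum over all places, using $\sum k_P=0$ and $\sum k_PP=0$.

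\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $u=f^6/\Delta$, and let $V$ be its norm under $\varphi$. Away from the cusps, the divisor of $u$ is $6\sum n_z(z)$. Cusps have torsion images, so \eqref{eq:mahler} gives
\[
H(E)/m=\sum_vI_v,\qquad I_v=\frac1{6m}\int\log|u|_v\,d(\varphi^*\mu_v).
\]
If $p\nmid N$, then $u$ is a unit at the generic point of the special fibre, so $I_p=0$.

Let $p\mid N$. An open disc in $X_0(N)$ maps into a disc of $E$, which misses the Tate circle. So $\varphi^*\mu_p$ is carried by the skeleta of the annuli. On the skeleton of $\mathcal A_x$, with coordinate $r=v(s)$, both the expansion factor and the local degree of $\varphi$ are $|m_x|$. The measure there is therefore $m_x^2\,dr/c_p$. In particular,
\begin{equation}\label{eq:mass}
\sum_xl_xm_x^2=c_pm .
\end{equation}

We have $|u|_p=1$ on the component through $\infty$. On the other component $|u|_p=p^6$, because $u\circ w_p=f^6/(p^6\Delta(pz))$. In between, $\log|u|_p$ is piecewise linear in $r$, and its slope increases by $6n_z\log p$ at $r=v(s(z))$. Integrating gives $I_p=(\frac12-\delta_p)\log p$.

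At infinity $\varphi^*\mu_\infty=m\mu_f$, so
\[
I_\infty=\int\log(y|f|)\,d\mu_f-\int\log(y|\eta|^4)\,d\mu_f .
\]
Let $\mathcal E(z,s)=y^s+\cdots$ be the Eisenstein series of level one. Kronecker's limit formula states that
\[
\frac\pi3\,\mathcal E(z,s)=\frac1{s-1}+2\gamma-2\log2-2\frac{\zeta'}\zeta(2)-\log(y|\eta|^4)+O(s-1).
\]
The Atkin--Lehner involutions permute the cusps transitively. So Rankin--Selberg unfolding shows that $\int\mathcal E(z,s)\,d\mu_f$ is a constant multiple of
\[
\Bigl(\sum_{d\mid N}d^s\Bigr)\frac{\Gamma(s+1)}{(4\pi)^s}\sum_n\frac{a_n^2}{n^{s+1}}
=N^s\,\frac{\Gamma(s+1)}{(4\pi)^s}\,\frac{\zeta(s)}{\zeta(2s)}\,L(\Sym^2E,s+1).
\]
Comparing Laurent expansions at $s=1$ gives
\[
-\int\log(y|\eta|^4)\,d\mu_f=\log N+\frac{L'}L(\Sym^2E,2)+1-2\gamma-\log\pi .
\]
The theorem follows on adding the local terms.
\end{proof}

\begin{corollary}
If $N$ is prime and $c_Nm<N^2$, then
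\[
H(E)\ge\tfrac12m\,(\log N-\log\log N-O(1)),
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
By \eqref{eq:mass}, each nonzero $m_x$ is prime to $N$. For such $x$, the differential $\omega$ is proportional to $m_x\,ds/s+d\log(1+\epsilon)$ and has no zero on $\mathcal A_x$. The elliptic points are ordinary at $N$. Hence $\delta_N=0$.

The Hadamard factorization gives $L'/L(\Sym^2E,2)\ge-\log N-O(1)$. By Jensen's inequality, $\int\log(y^2|f|^2)\,d\mu_f$ is at least the logarithm of the hyperbolic mean of $y^2|f|^2$. That mean is $\gg L(\Sym^2E,2)\gg1/\log N$ by \cite{HL}.
\end{proof}

\section{Rational points from other cusp forms}\label{sec:other}

For a nonzero $h\in S_2(\Gamma_0(N),\Z)$, let $E_h(\Q)$ be generated by the points $\tr\varphi(z)$, where $z$ runs over the zeros of $h\,dq/q$. Chen \cite{Chen} asked whether such a group can be infinite. It can, by an elementary argument. The argument starts from a rational point, so it does not produce new ones.

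\begin{prop}\label{prop:other}
Suppose that an Atkin--Lehner involution $w\neq1$ with $f|w=f$ has at least four fixed points. Then the groups $E_h(\Q)$ together generate a subgroup of finite index in $E(\Q)$.
\end{prop}

\begin{proof}
Let $\pi:X_0(N)\to Y$ be the quotient by $w$, and let $g'$ be the genus of $Y$. The Hurwitz formula gives $2g'<g$. Let $P\in E(\Q)$. By Riemann--Roch, there is an effective rational divisor $D$ equivalent to $\pi_*\varphi^*((P)-(0))+g'\pi(\infty)$. Since $\deg\pi^*D<g$, some nonzero differential $h\,dq/q$ vanishes on $\pi^*D$. The sum of $\varphi$ over $\pi^*D$ lies in $E_h(\Q)$, and it equals $2(\deg\varphi)P$ modulo torsion.
\end{proof}

If $E$ has root number $-1$, then $f|w_N=f$, and $w_N$ has at least as many fixed points as the class number of discriminant $-4N$. So the proposition applies to all but finitely many such curves, including the rank three curve 5077a.

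Our results suggest the following question.

\begin{question}
Does the rank of $\Ec(\bar\Q)$ tend to infinity with $N$, as $E$ runs over all optimal elliptic curves?
\end{question}

\end{document}
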